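\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thmintr}{Theorem}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exwith}[prop]{Example}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\wM}{\widetilde M}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Hypertight Reeb flows]
{Trapped and oscillating orbits in hypertight Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much of the Eliashberg--Hofer theorem on aperiodic Reeb flows
holds on the universal cover of a closed $3$-manifold.
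In the absence of contractible periodic orbits no orbit of the lifted flow is
trapped in a compact set, and this remains true for virtually contact structures.
The lifted flow need not be a product flow, however.
On closed hyperbolic manifolds we construct an example with an orbit
that returns to a compact set infinitely often, and an open set of examples
that are transverse to a taut foliation and have non-Hausdorff orbit space.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction\label{sec:intro}}

A contact form on a closed $3$-manifold $M$ is called {\bf hypertight}
if its Reeb flow has no contractible periodic orbit.
By Hofer's work \cite{hof93} the contact structure is then tight
and $\pi_2M$ vanishes.
Contact Anosov flows are hypertight.
Many more examples were constructed by Colin--Honda \cite{ch05}
on toroidal manifolds and by Zung \cite{zun24} from taut foliations.
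In all cases the flow lifts to an aperiodic Reeb flow on the universal cover
$\wM\cong\R^3$, and one would like to know what this flow looks like.
A flow on $M$ is {\bf product covered} if a homeomorphism $\wM\ra\R^3$
maps the lifted orbits onto the vertical lines.
Anosov flows have this property, see \cite{bar95,fen94},
and the resulting action of $\pi_1M$ on the plane of orbits
is a basic tool in their study.

For general flows aperiodicity says little,
since a Kuperberg plug \cite{kup94} traps orbits without creating periodic ones.
Reeb flows are more rigid.
Eliashberg--Hofer \cite{eh94} proved that an aperiodic Reeb flow on $\R^3$
that is standard outside a compact set is conjugate to the vertical flow.
In particular, it has no trapped orbits.
Colin--Ghiggini--Honda \cite{cgh} excluded trapped orbits
for aperiodic Reeb flows on planar product sutured manifolds,
and Hryniewicz--Le Calvez \cite{hlc26} showed that every isolated invariant torus
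of a Reeb flow in dimension $3$ contains a periodic orbit.
In higher dimensions trapped orbits do not force periodic ones,
see Geiges--R\"ottgen--Zehmisch \cite{grz14}.

The periodic counterpart of the Eliashberg--Hofer theorem is the question
whether {\it every hypertight Reeb flow is product covered}.
To our knowledge it was first raised by Zung \cite{zun24},
as a conjecture for atoroidal manifolds.
A lifted flow can fail to be a product in three ways.
An orbit may be {\bf trapped}, i.e.\ have a relatively compact half-orbit.
An orbit that is not trapped may {\bf oscillate},
i.e.\ return to a compact set at an unbounded sequence of times.
Finally, all orbits may be properly embedded lines
while the orbit space is not Hausdorff.
We show that the first phenomenon never occurs and that the other two do.

The positive result does not need the contact form on $\wM$
to be invariant under deck transformations.
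We state it for virtually contact structures,
which are recalled in Section \ref{subsec:setting}.

\begin{thmintr}
\label{thm:trapped}
Let $(M,\omega)$ be a closed connected $3$-manifold
with a virtually contact structure
whose contact form $\alpha$ on $\wM$ is $C^3$-bounded.
If the Reeb flow of $\alpha$ has a trapped orbit, then it has a periodic orbit.
In particular, the lift of a hypertight Reeb flow to $\wM$ has no trapped orbit.
\end{thmintr}

We prove Theorem \ref{thm:trapped} in Section \ref{subsec:intersections}.
It says that no orbit stays in a compact set.
It cannot be improved to say that every orbit leaves each compact set for good:

\begin{thmintr}
\label{thm:oscillating}
Infinitely many closed hyperbolic $3$-manifolds carry a hypertight contact form
whose lifted Reeb flow has an oscillating orbit.
\end{thmintr}

Such a flow is not product covered,
so that the answer to the above question is negative
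even for atoroidal manifolds.
The answer remains negative for the Reeb flows that motivated the question,
namely those transverse to a taut foliation,
and the failure persists under perturbation:

\begin{thmintr}
\label{thm:nonhausdorff}
Each of the manifolds constructed for Theorem \ref{thm:oscillating}
carries a smooth taut foliation $\FF$
and a non-empty $C^2$-open set of hypertight contact forms
with the following properties:
\begin{enumerate}
\item the Reeb flow is transverse to $\FF$,
\item all orbits of the lifted flow are properly embedded lines,
\item the orbit space of the lifted flow is not Hausdorff.
\end{enumerate}
\end{thmintr}

Both theorems are proved in Section \ref{sec:lifted}.
We do not know whether the lift of a hypertight Reeb flow
can have a recurrent orbit.
Also, Theorem \ref{thm:trapped} does not locate the periodic orbit
near the trapped one, so it does not decide
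the local Weinstein conjecture stated in \cite{hlc26}.

The proof of Theorem \ref{thm:trapped} rests on the method of
Bae--Wiegand--Zehmisch \cite{bwz20}.
They study holomorphic discs in the symplectisation of the non-compact manifold $\wM$
and use deck transformations to bring escaping bubbles back to a fundamental domain.
The translated contact forms subconverge,
and their limit has the same characteristics as $\alpha$.
In \cite{bwz20}, as in \cite{hof93}, this is applied to objects that cannot be filled,
such as overtwisted discs and essential spheres.
We apply it to large spheres that can be filled.
The discs then sweep out a ball that contains the trapped orbit,
and positivity of intersections gives a contradiction.

For the examples we start with a Reeb flow transverse to a foliation
and rescale the contact form near a loop with contracting holonomy.
The rescalings that keep the flow weakly transverse
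are described by a single one-sided differential inequality,
and all of them are hypertight, see Section \ref{sec:foliation}.
The inequality leaves enough room to create a heteroclinic cycle
between two periodic orbits that run along the loop in opposite directions,
see Section \ref{sec:cycle}.
An orbit that follows both for the same number of turns
comes back to where it started in $\wM$, but on a higher leaf.


\section{Trapped orbits\label{sec:trapped}}

In this section we fill large spheres in $\wM$ by holomorphic discs
and intersect the discs with Reeb orbits.


\subsection{The setting\label{subsec:setting}}

Let $\omega$ be a nowhere vanishing closed $2$-form
on a closed connected $3$-manifold $M$.
We lift $\omega$ and a Riemannian metric to $\wM$.
Following \cite{cfp10,bwz20},
a {\bf virtually contact structure} is a bounded primitive $\alpha$
of the lifted form $\widetilde\omega$ such that
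\[
|\alpha(v)|\geq c|v|
\qquad\text{for all}\quad v\in\ker\widetilde\omega
\]
for a constant $c>0$.
It is {\bf $C^3$-bounded} if the covariant derivatives of $\alpha$
up to order three are bounded as well.
The lift of a contact form on $M$ is an example.
The Reeb vector field $R$ of $\alpha$ is bounded and bounded away from zero.
Its orbits are the characteristics of $\widetilde\omega$,
which are permuted by the deck transformations.
We write $\xi=\ker\alpha$.

For the remainder of Section \ref{sec:trapped}
we assume that $\alpha$ is $C^3$-bounded and that $R$ has no periodic orbit.
The results of \cite{bwz20} are stated for forms $\omega$
that are not the differential of a contact form on $M$.
In the remaining case we take $\alpha$ to be the lift of such a contact form,
which does not change the characteristics,
and the results quoted below are those of \cite{hof93}.

\begin{lem}
\label{lem:euclidean}
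The contact structure $\xi$ is tight and $\wM$ is diffeomorphic to $\R^3$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{bwz20} the flow of $R$ has a periodic orbit
if $\xi$ is overtwisted or if $\pi_2\wM\neq0$.
If $\wM$ is compact it is the $3$-sphere,
and a periodic orbit exists by \cite{hof93}.
Hence $\xi$ is tight and $M$ is aspherical.
By geometrisation the universal cover
of a closed aspherical $3$-manifold is $\R^3$, see \cite{afw15}.
\end{proof}


\subsection{Filling large spheres\label{subsec:filling}}

An almost complex structure $J$ on $\R\times\wM$ is {\bf adapted}
if it is translation invariant, sends $\partial_t$ to $R$,
and restricts to a $\rmd\alpha$-compatible complex structure on $\xi$.
We denote the closed unit disc by $\D$.
The following is Hofer's filling of spheres \cite{hof93},
which is carried over to virtually contact structures
in the proofs of \cite[Theorems 6.1.1 and 6.1.2]{bwz20}.

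\begin{prop}
\label{prop:filling}
Let $S\subset\wM$ be an embedded $2$-sphere.
After a $C^0$-small isotopy of $S$ there exist an adapted $J$
and a continuous map $F\co\D\times[0,1]\ra\wM$ such that:
\begin{enumerate}
\item
$F(\,.\,,0)$ and $F(\,.\,,1)$ are constant.
\item
For $0<\lambda<1$ the map $F(\,.\,,\lambda)$ is the $\wM$-component
of a non-constant $J$-holomorphic disc
$(\D,\partial\D)\ra(\R\times\wM,\{0\}\times S)$.
\item
The restriction of $F$ to $\partial\D\times[0,1]$
induces a map $S^2\ra S$ of degree $\pm1$.
\end{enumerate}
\end{prop}

We recall the steps of the argument.
Since $\xi$ is tight,
we can arrange that the characteristic foliation of $S$
has exactly two singular points, both elliptic,
and that all other leaves run from one to the other,
see \cite[Section 4.6]{gei08}.
For a suitable $J$, which outside a compact subset of $\wM$
is the one of \cite[Section 3.1]{bwz20},
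a Bishop family of discs emanates from each singular point.
The discs in this class,
normalised by three marked points on three fixed leaves,
form a $1$-manifold,
and the evaluation at a marked point is a local diffeomorphism to the leaf.
Their boundary circles are transverse to the characteristic foliation
and meet each leaf once.
This bounds the Hofer energy and excludes bubbling at the boundary.
By \cite[Proposition 5.4.1]{bwz20} any other loss of compactness
yields a closed characteristic in $\wM$.
This is the step that uses the deck transformations and the $C^3$-bound.
Therefore, the family starting at one singular point continues along the whole leaf
and ends as the Bishop family of the other.

\begin{cor}
\label{cor:sweep}
For every compact set $K\subset\wM$ there exist an adapted $J$
and a closed ball $B\subset\wM$ that contains $K$ in its interior,
such that each point of $K$ lies on the projection
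of a non-constant $J$-holomorphic disc with boundary on $\{0\}\times\partial B$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:euclidean} we find a ball $B$ with $K$ in its interior.
We apply Proposition \ref{prop:filling} to $S=\partial B$,
with an isotopy that stays away from $K$.
The map $F$ descends to a $3$-ball,
and by (3) its boundary values have winding number $\pm1$
about each interior point of $B$.
Hence these points lie in the image of $F$.
They lie on non-constant discs because the two constant values belong to $S$.
\end{proof}


\subsection{Intersections with Reeb orbits\label{subsec:intersections}}

If $\gamma$ is a Reeb orbit segment,
then $\R\times\gamma$ is an embedded $J$-holomorphic strip.
Let $u=(a,f)$ be a non-constant holomorphic disc with $a=0$ on $\partial\D$.
Then $u$ does not map an open subset of $\D$ into such a strip.
Otherwise the $\xi$-component of $Tf$ would vanish identically
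by the similarity principle, and Stokes' theorem would give
\[
\int_{\D}u^*\rmd(\rme^t\alpha)=
\int_{\partial\D}f^*\alpha=
\int_{\D}f^*\rmd\alpha=0\,.
\]
Therefore, if $\gamma$ is compact and disjoint from $f(\partial\D)$,
then $u$ meets $\R\times\gamma$ in finitely many points.
Each of them in the interior of the strip has positive intersection index,
see \cite[Section 2.6 and Appendix E]{mdsa04}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:trapped}}]
Assume that $R$ has a trapped orbit but no periodic one.
The limit set of the trapped half-orbit contains a compact minimal set $K$.
Choose $x_0\in K$.
Let $B$ and $J$ be as in Corollary \ref{cor:sweep},
and let $u=(a,f)$ be a disc with $x_0\in f(\D)$.

A short orbit segment through $x_0$ meets $f(\D)$ only finitely often.
Hence we find a point $x_1\notin f(\D)$ that precedes $x_0$ on its orbit.
Let $B_1$ be a small ball about $x_1$ in the interior of $B$
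that is disjoint from $f(\D)$.
As $K$ is minimal,
the orbit of $x_1$ returns to $B_1$ after it has passed through $x_0$.
We close this orbit segment up inside $B_1$
and obtain a loop $\Gamma$ in the interior of $B$.

All intersections of $u$ with $\R\times\Gamma$ lie over the orbit segment,
and there is at least one.
The intersection number is therefore positive.
But $\Gamma$ is contractible in the interior of $B$,
which is disjoint from $f(\partial\D)$.
So the intersection number vanishes, a contradiction.
\end{proof}


\subsection{Uniform escape\label{subsec:escape}}

A second use of the deck transformations makes the theorem uniform.

\begin{cor}
\label{cor:uniform}
If $R$ has no periodic orbit, then for each $d>0$ there exists $t_d>0$
such that every orbit segment of duration $t_d$ has diameter larger than $d$.
\end{cor}

\begin{proof}
Otherwise there are characteristic segments of diameter at most $d$
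whose lengths tend to infinity.
We move their midpoints into a compact set by deck transformations.
A subsequence converges to a complete characteristic of diameter at most $d$,
which contradicts Theorem \ref{thm:trapped}.
\end{proof}

\begin{exwith}
Let $Q$ be a closed oriented surface of positive genus
with a magnetic form whose lift to $\widetilde Q$
has a $C^3$-bounded primitive $\theta$.
The energy levels above $\frac12\sup|\theta|^2$
are virtually contact with $C^3$-bounded contact form,
see \cite[Section 6.2]{bwz20}.
The universal cover of such a level is $\widetilde Q\times\R$,
where the second factor is the angle of the velocity.
Suppose that a magnetic geodesic of this energy stays in a compact subset
of $\widetilde Q$ and that its angle stays bounded.
Then Theorem \ref{thm:trapped} yields a closed magnetic geodesic in $\widetilde Q$
of the same energy and of turning number zero.
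\end{exwith}


\section{Reeb flows and a foliation\label{sec:foliation}}

We describe a Reeb flow on a hyperbolic manifold that is transverse to a foliation,
together with a large class of hypertight rescalings.


\subsection{A torus bundle\label{subsec:torusbundle}}

Let $A\in\mathrm{SL}(2,\Z)$ have eigenvalues $\rme^{\pm T}$, $T>0$,
and a fixed point $q\neq0$ on $T^2$.
Choose linear coordinates $(x,y)$ on $\R^2$
with $A(x,y)=(\rme^Tx,\rme^{-T}y)$.
Let $N$ be the quotient of $\R^3$ by the lattice translations in $(x,y)$ and by
\[
g(x,y,z)=\big(\rme^Tx,\rme^{-T}y,z+T\big)\,.
\]
The forms
\[
\tau=\rme^{-z}\rmd x\,,\qquad
\eta=\rme^{z}\rmd y\,,\qquad
\rmd z
\]
descend to $N$.
We denote the dual frame by $X,Y,Z$.
The form $\alpha_N=\tau+\eta$ satisfies
\begin{equation}
\label{eq:volume}
\alpha_N\wedge\rmd\alpha_N=
2\,\tau\wedge\rmd\alpha_N=
2\,\tau\wedge\rmd z\wedge\eta\,,
\end{equation}
so that it is a contact form, cf.\ \cite{mit95}.
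We orient $N$ by \eqref{eq:volume}.
The kernel of $\tau$ defines a foliation without compact leaves.

Near the closed curve given by the $z$-axis we use the coordinates
\[
r=\rme^{-z}x\,,\qquad s=\rme^zy\,,\qquad z\in\R/T\Z\,,
\]
in which
\[
\tau=\rmd r+r\,\rmd z\,,\qquad
\eta=\rmd s-s\,\rmd z\,,
\]
and
\[
X=\partial_r\,,\qquad Y=\partial_s\,,\qquad
Z=\partial_z-r\partial_r+s\partial_s\,.
\]


\subsection{A hyperbolic branched cover\label{subsec:branched}}

We pass from $N$ to a hyperbolic manifold
without changing a neighbourhood of the $z$-axis.

\begin{prop}
\label{prop:branched}
There exist a closed hyperbolic $3$-manifold $M$,
a smooth map $p\co M\ra N$, and a contact form $\alpha_0$ on $M$ such that:
\begin{enumerate}
\item
$p^*\tau$ has no zeros and defines a taut foliation $\FF$.
\item
$p^*\tau$ is positive on the Reeb vector field of $\alpha_0$.
\item
For some $\rho>0$ the map $p$ sends an open set $U\subset M$
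diffeomorphically onto the solid torus $\{r^2+s^2<\rho^2\}$,
and $\alpha_0=p^*\alpha_N$ on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
The free group $\pi_1(T^2\setminus\{q\},0)$ is residually finite.
So it has a characteristic subgroup of finite index
that does not contain the loop around $q$.
The corresponding cover extends to a closed surface of genus at least two
that is branched over $q$.
The map $A$ has a lift that fixes a preimage of $0$.
This lift is pseudo-Anosov,
so that its mapping torus $M$ is hyperbolic
by Thurston's theorem, see \cite{ota01}.
By construction $M$ covers $N$
with branching along the closed curve $\ell_q$ through $q$,
and a tube about the $z$-axis lifts diffeomorphically.

In coordinates $(r,s,z)$ centred at $\ell_q$
consider the parallel curve $K=\{r=\varepsilon,\ s=0\}$, oriented by $z$.
On $K$ we have $\tau=\alpha_N=\varepsilon\,\rmd z>0$.
Composing with a diffeomorphism of $N$ supported near $\ell_q$
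we may assume that the cover is branched along $K$.
Choose a tubular neighbourhood $\D\times\R/2\pi\Z$ of $K$
whose discs lie in leaves of $\ker\tau$.
Near each component of $K'=p^{-1}(K)$ we find coordinates in which
\[
p(\zeta,t)=\big(\zeta^{\nu}\rme^{\rmi jt},\,dt\big)
\]
for integers $\nu\geq2$, $d\geq1$, and $j$.
There $p^*\tau$ is a positive multiple of $\rmd t$.
The foliation $\FF$ has no compact leaves, since $\ker\tau$ has none,
and hence it is taut.

It remains to correct $p^*\alpha_N$ along $K'$,
which we do as in \cite{gon87}.
Let $\beta=\pm\chi(|\zeta|)\,|\zeta|^2\,\rmd\arg\zeta$
for a cut off function $\chi$ that equals $1$ near $0$.
The sign is chosen such that $p^*\tau\wedge\rmd\beta>0$ along $K'$.
Then also $p^*\alpha_N\wedge\rmd\beta>0$ along $K'$,
where $\beta$ vanishes.
For $\alpha_0=p^*\alpha_N+\varepsilon'\beta$ we obtain
\begin{align*}
p^*\tau\wedge\rmd\alpha_0&=
p^*(\tau\wedge\rmd\alpha_N)+\varepsilon'\,p^*\tau\wedge\rmd\beta\,,\\
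\alpha_0\wedge\rmd\alpha_0&=
p^*(\alpha_N\wedge\rmd\alpha_N)+
\varepsilon'\big(p^*\alpha_N\wedge\rmd\beta+\beta\wedge p^*\rmd\alpha_N\big)\,.
\end{align*}
In both lines the first term is non-negative and positive off $K'$,
and the coefficient of $\varepsilon'$ is positive near $K'$.
So both forms are positive for small $\varepsilon'>0$.
Their quotient is the value of $p^*\tau$ on the Reeb vector field.
\end{proof}

\begin{rem}
\label{rem:scaling}
Replacing $A$ and its lift by powers
gives manifolds $M$ of arbitrarily large volume.
If we multiply $x$, $y$, and $\alpha_0$ by the same constant,
then $\rho$ is multiplied by this constant and nothing else changes.
We may therefore take $\rho$ to be as large as we wish.
\end{rem}

From now on we drop $p^*$ from the notation.
A lift $\wM\ra\R^3$ of $p$ turns $x,y,z$ into functions on $\wM$
with $\rmd x=\rme^z\tau$ and $\rmd y=\rme^{-z}\eta$.


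\subsection{Rescaling the contact form\label{subsec:rescaling}}

For a smooth function $h$ with compact support in $U$ we set
\[
\alpha_h=\rme^h\alpha_0
\qquad\text{and}\qquad
m_h=1+Zh\,.
\]
On $U$ we have
$\rme^{-h}\rmd\alpha_h=\rmd h\wedge(\tau+\eta)+\rmd z\wedge(\eta-\tau)$.
The vector field
\begin{equation}
\label{eq:reeb}
V_h=m_hX+(2-m_h)Y+(Yh-Xh)Z
\end{equation}
satisfies $\alpha_0(V_h)=2$ and $\rmd h(V_h)=Xh+Yh$,
from which one reads off that it lies in the kernel of $\rmd\alpha_h$.
So $V_h$ is a positive multiple of the Reeb vector field of $\alpha_h$.
We use it to parametrise orbits in $U$, which then solve
\begin{equation}
\label{eq:ode}
\dot z=\partial_sh-\partial_rh\,,\qquad
\dot r=m_h-r\dot z\,,\qquad
\dot s=2-m_h+s\dot z\,.
\end{equation}

\begin{lem}
\label{lem:hypertight}
If $m_h\geq0$, then $x$ is non-decreasing along the lifted Reeb flow of $\alpha_h$,
and $\alpha_h$ is hypertight.
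If $m_h>0$, then the Reeb flow is transverse to $\FF$.
\end{lem}

\begin{proof}
The form $\tau$ is positive on the Reeb vector field outside $U$,
and $\tau(V_h)=m_h$ on $U$.
This proves the statements about $x$ and $\FF$.
Along a periodic orbit in $\wM$ the function $x$ would be constant.
The orbit would therefore project into $\{m_h=0\}\subset U$.
On this set $\eta(V_h)=2$,
so that $y$ would be strictly increasing along the orbit.
\end{proof}


\subsection{Prescribing an orbit segment\label{subsec:prescribing}}

The inequality $m_h>0$ is flexible enough
to turn any arc that is transverse to both $\FF$ and $\ker\alpha_0$ into an orbit segment.

\begin{lem}
\label{lem:arc}
Let $c$ be a compact embedded arc in $\{m_h>0\}\subset U$
with $\tau(\dot c)>0$ and $\alpha_0(\dot c)>0$
that is tangent to $V_h$ near its end points.
Then there exists a function $\phi$,
supported in an arbitrarily small neighbourhood of a compact subarc of the interior of $c$,
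such that $c$ is an orbit segment of $V_{h+\phi}$
and $m_{h+\phi}>0$ on the support of $\phi$.
\end{lem}

\begin{proof}
Parametrise $c$ such that $\alpha_0(\dot c)=2$.
By \eqref{eq:reeb} we have $\dot c=V_{h+\phi}$
precisely if, along $c$,
\[
Z\phi=A_1:=\tau(\dot c)-m_h
\qquad\text{and}\qquad
(Y-X)\phi=A_2:=\rmd z(\dot c)-(Y-X)h\,.
\]
The functions $A_1$ and $A_2$ of the parameter $t$ vanish near the end points.
The fields $Z$ and $Y-X$ span $\ker\alpha_0$, which is transverse to $c$.
So there are coordinates $(t,n,\zeta)$ near $c=\{n=\zeta=0\}$
with $\partial_\zeta=Z$ everywhere and $\partial_n=Y-X$ along $c$.

Both $m_h$ and $m_h+A_1$ are positive along $c$.
Hence there is an $\varepsilon_0>0$ such that, on a neighbourhood of $c$,
\[
m_h+\vartheta A_1(t)\geq\varepsilon_0
\qquad\text{for all}\quad\vartheta\in[-\varepsilon_0,1]\,.
\]
Choose a function $\kappa$ of small support with
$\kappa(0)=0$, $\kappa'(0)=1$, and $-\varepsilon_0\leq\kappa'\leq1$.
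Let $\chi\co\R\ra[0,1]$ have small support and equal $1$ near $0$.
The function
\[
\phi=\chi(n/\varepsilon)\Big(A_1(t)\,\kappa(\zeta)+A_2(t)\,n\,\chi(\zeta)\Big)
\]
has the required derivatives along $c$, and
$Z\phi=\chi(n/\varepsilon)\,\kappa'(\zeta)A_1(t)+O(\varepsilon)$.
For small $\varepsilon>0$ this gives $m_h+Z\phi>0$ near $c$.
\end{proof}


\section{A heteroclinic cycle\label{sec:cycle}}

We construct a function $h$ with $m_h\geq0$ for which $V_h$
has two hyperbolic periodic orbits $\gamma_\pm$ in the leaf $\{r=0\}$.
There will be a connection from $\gamma_-$ to $\gamma_+$ inside this leaf
and a connection from $\gamma_+$ to $\gamma_-$ below it.


\subsection{A model function\label{subsec:model}}

Fix $0<\delta<T/12$.
Choose smooth functions $\sigma,\psi\co\R\ra\R$ such that
\[
\sigma(z+T)=\sigma(z)+T\,,\qquad
0\leq\sigma'\leq\tfrac32\,,\qquad
\sigma=0\ \text{ on }[-2\delta,2\delta]\,,
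\]
and
\[
0\leq\psi'\leq1\,,\qquad
\psi(E)=E\ \text{ for }E\leq-\delta\,,\qquad
\psi(E)=0\ \text{ for }E\geq\delta\,.
\]
On $\R^2\times\R/T\Z$ we consider
\[
h_0=rs-\log|s|
\qquad\text{and}\qquad
h_\sigma=\sigma(z)-z+C\,.
\]
They satisfy $1+Zh_0=0$ for $s\neq0$ and $1+Zh_\sigma=\sigma'$.
The constant $C$ is taken so large that $E:=h_0-h_\sigma\leq-\delta$ on
\[
K_1=\big\{|r|\leq1\,,\ \tfrac14\leq|s|\leq2\big\}\,.
\]
We set
\[
h_1=h_\sigma+\psi(E)-r^2
\qquad\text{and}\qquad
w=\psi'(E)\in[0,1]\,.
\]
Near $\{s=0\}$ the function $E$ is large.
So $h_1$ and $w$ extend smoothly across this set, with $w=0$ there.
Moreover, $h_1$ is bounded from above, and
\begin{equation}
\label{eq:model}
m_{h_1}=(1-w)\sigma'+2r^2\,,\qquad
\partial_sh_1-\partial_rh_1=w\Big(r-s-\frac1s\Big)+2r\,.
\end{equation}

In order to cut $h_1$ off, observe that $|Z\log(r^2+s^2)|\leq2$.
Hence there is a function $b$ of $r^2+s^2$ with $|Zb|\leq\frac12$
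such that $b\leq h_1-\delta$ on
\[
K_0=\big\{|r|\leq1\,,\ |s|\leq2\big\}
\]
and such that $b$ equals a constant $b_\infty\geq\sup h_1+\delta$
outside a compact set.
Define
\[
h=b-\psi(b-h_1)-b_\infty\,.
\]
This function has compact support and equals $h_1-b_\infty$ on $K_0$.
At every point $m_h$ is a convex combination of $m_{h_1}$ and $1+Zb\geq\frac12$.
Therefore,
\begin{equation}
\label{eq:sign}
m_h\geq0\quad\text{everywhere}\,,\qquad
m_h>0\quad\text{on }\{r\neq0\}\,.
\end{equation}
By Remark \ref{rem:scaling} we may assume that $U$
contains the support of $h$ and that $\rho>20$.

Let $\widehat U\subset\wM$ be the lift of $U$ with coordinates $(r,s,z)$, $z\in\R$,
on which $x=\rme^zr$.
The deck transformation that generates its stabiliser is again denoted by $g$.
It acts by $z\mapsto z+T$.
All transition maps below are taken in $\widehat U$.


\subsection{Two periodic orbits\label{subsec:periodic}}

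On $K_1$ we have $w=1$.
By \eqref{eq:ode} and \eqref{eq:model} the flow there is given by
\begin{equation}
\label{eq:planar}
\dot r=r\Big(s+\frac1s-r\Big)\,,\qquad
\dot s=1-s^2+3rs-2r^2\,,\qquad
\dot z=3r-s-\frac1s\,.
\end{equation}
The first two equations form a planar system
with saddles at $(0,1)$ and $(0,-1)$, both with eigenvalues $\pm2$.
They correspond to hyperbolic periodic orbits $\gamma_+$ and $\gamma_-$ in $U$,
along which $\dot z=-2$ and $\dot z=2$, respectively.

The stable manifold of $(0,1)$ contains the segment $\{r=0,\ \frac12\leq s<1\}$,
and its unstable manifold is transverse to $\{r=0\}$.
The unstable manifold of $(0,-1)$ contains $\{r=0,\ -1<s\leq-\frac12\}$,
and its stable manifold is transverse to $\{r=0\}$.
Fix a small $r_0>0$ such that the local branches in $\{r<0\}$
of the two transverse manifolds cross the line $\{r=-r_0\}$ transversely.
We denote the crossing points by $(-r_0,s_+)$ and $(-r_0,s_-)$,
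where $s_\pm$ is close to $\pm1$.

Orbits close to a stable branch of a saddle follow the adjacent unstable branch
after a time that tends to infinity.
As \eqref{eq:planar} does not depend on $z$, we obtain:

\begin{lem}
\label{lem:passage}
There exists $\varepsilon_1>0$ with the following properties.
\begin{enumerate}
\item
For $-\varepsilon_1\leq r<0$ the orbit of $(r,\frac12,z)$
reaches a point $\big(-r_0,s^+(r),z+z^+(r)\big)$.
As $r\ra0$ we have $s^+\ra s_+$ and $z^+\ra-\infty$.
\item
For $s_-<s\leq s_-+\varepsilon_1$ the orbit of $(-r_0,s,z)$
reaches a point $\big(r^-(s),-\frac12,z+z^-(s)\big)$ with $r^-(s)<0$.
As $s\ra s_-$ we have $r^-\ra0$ and $z^-\ra+\infty$.
\end{enumerate}
All these functions and the transition times are continuous,
and the orbit segments stay in $\{-r_0\leq r<0\}$.
\end{lem}


\subsection{A connection inside the leaf\label{subsec:leafwise}}

At points with $r=0$ and $|s|\leq\frac12$
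the equations \eqref{eq:ode} and \eqref{eq:model} read
\begin{equation}
\label{eq:leaf}
\dot r=m_h=(1-w)\sigma'\,,\qquad
\dot s=2-m_h-w(1+s^2)\,,\qquad
\dot z=-w\Big(s+\frac1s\Big)\,.
\end{equation}
In particular, $\dot s\geq\frac12$.
Let $\ZZ$ be the set of all $z\in\R$
for which the orbit of $(0,-\frac12,z)$ stays in $\{r=0\}$
until it reaches $\{s=\frac12\}$.
This takes time at most $2$, so that $\ZZ$ is closed.

\begin{lem}
\label{lem:zset}
The set $\ZZ$ is neither empty nor all of $\R$.
\end{lem}

\begin{proof}
Consider the solution of
\[
\dot s=2-w(1+s^2)\,,\qquad\dot z=-w\Big(s+\frac1s\Big)
\]
in $\{r=0\}$ that starts at $s=z=0$.
We claim that $m_h$ vanishes along it as long as $|s|\leq\frac12$.
By \eqref{eq:leaf} it is then an orbit segment of $V_h$, so that $\ZZ\neq\emptyset$.
Because of the symmetry that reverses $s$ and time,
it is enough to consider $0<s\leq\frac12$.
On $\{r=0\}$ we have $E=-\log s+z-\sigma(z)-C$, and hence
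\[
\dot E=\frac{-2+\sigma'w(1+s^2)}{s}<0\,.
\]
While $E\geq\delta$ we have $w=0$, so that $z=0$.
While $|E|\leq\delta$ and $|z|\leq2\delta$ we have $\sigma'=0$,
so that $|\dot z|\leq\frac58|\dot E|$.
It follows that $|z|\leq\frac54\delta$, and thus $\sigma'=0$,
until $E$ reaches $-\delta$.
From then on $w=1$.
So $(1-w)\sigma'$ vanishes throughout, as claimed.

Suppose that $\ZZ=\R$.
The height at which the orbit of $(0,-\frac12,z)$ crosses $\{s=0\}$
is continuous in $z$ and commutes with translation by $T$.
So every point $(0,0,z)$ lies on one of these orbits.
But at such a point $\dot r=\sigma'(z)$, which does not vanish identically.
\end{proof}

We fix a boundary point $z_*$ of $\ZZ$.
For small $\varepsilon_2>0$ the flow defines a smooth transition map $\Phi$
from the square
\[
Q_2=\big\{s=-\tfrac12\,,\ |r|\leq\varepsilon_2\,,\ |z-z_*|\leq\varepsilon_2\big\}
\]
to $\{s=\frac12\}$, along orbit segments in $\{|r|<r_0\}$.
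We write points of $Q_2$ as $(r,z)$.

\begin{lem}
\label{lem:tangency}
If $\varepsilon_2$ is small enough, then:
\begin{enumerate}
\item
$r\big(\Phi(r,z_*)\big)<0$ for $-\varepsilon_2\leq r<0$.
\item
$r\big(\Phi(0,z_{**})\big)>0$ for some $z_{**}$ with $|z_{**}-z_*|\leq\varepsilon_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $x\circ\Phi-x$ on $Q_2$ is non-negative by Lemma \ref{lem:hypertight}
and vanishes at $(0,z_*)$.
So its differential vanishes there, and
\[
x\big(\Phi(r,z_*)\big)=\rme^{z_*}r+O(r^2)\,.
\]
This gives (1), as $x$ and $r$ have the same sign.
For (2) take $z_{**}\notin\ZZ$.
The orbit of $(0,z_{**})$ leaves $\{x=0\}$ before it reaches $\{s=\frac12\}$,
and $x$ is non-decreasing.
\end{proof}


\subsection{A transverse connection\label{subsec:transverse}}

We now change $h$ in $\{r<-r_0\}$.
This does not affect Lemmas \ref{lem:passage} and \ref{lem:tangency}.

\begin{prop}
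\label{prop:connection}
After a change of $h$ with compact support in $U\cap\{r<-r_0\}$
that preserves \eqref{eq:sign},
an orbit segment in $\widehat U$ runs from $(-r_0,s_+,0)$
to a point $(-r_0,s_-,z_1)$.
The transition map $\Psi$ along this segment,
between neighbourhoods of these points in $\{r=-r_0\}$,
sends the line $\{s=s_+\}$ to a curve transverse to $\{s=s_-\}$.
\end{prop}

\begin{proof}
We concatenate the following five arcs.
\begin{enumerate}
\item
A short piece of the orbit that starts at $(-r_0,s_+,0)$.
\item
The solution of $\dot r=r/2$, $\dot s=0$, $\dot z=-1$, followed until $r=-10$.
Here $\tau(\dot c)=-r/2>0$ and $\eta(\dot c)=s>0$.
\item
A straight segment at constant $z$ on which $r$ increases by $5$
and $s$ decreases by about $2$.
Here $\tau$ and $\tau+\eta$ are positive.
\item
The solution of $\dot r=-2r$, $\dot s=0$, $\dot z=1$.
Here $\tau(\dot c)=-r>0$ and $\eta(\dot c)=-s>0$.
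\item
A short piece of an orbit that ends over $(-r_0,s_-)$.
\end{enumerate}
The end point of (3) and the length of (4) are chosen
such that (4) ends over the initial point of the planar projection of (5).
Since \eqref{eq:planar} does not depend on $z$, the arcs fit together.
Their union projects to an embedded arc in the $(r,s)$-plane
whose interior lies in $\{r<-r_0\}$.
The conditions $\tau(\dot c)>0$ and $\alpha_0(\dot c)>0$ hold on all five arcs
and are convex in $\dot c$, so that we can round the corners.
By \eqref{eq:sign} and Lemma \ref{lem:arc}
we can turn the resulting arc into an orbit segment.

It remains to achieve transversality.
About an interior point of the segment choose coordinates in which
$\alpha_h=\rmd t+\frac12\varrho^2\rmd\theta$,
with polar coordinates $(\varrho,\theta)$ and with the segment given by $\varrho=0$.
Add to $h$ a $C^2$-small function, supported in this chart,
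that equals $\kappa(t)\varrho^2$ near the segment for a bump function $\kappa$.
The segment remains an orbit segment, and $m_h>0$ is preserved near it.
The linearised flow through the chart is composed with a rotation
by an angle proportional to $\int\kappa$.
If the two curves in question are tangent,
a small non-zero angle makes them transverse.
\end{proof}

From now on $h$ denotes the function provided by Proposition \ref{prop:connection}.
By construction the unstable manifold of $\gamma_+$
meets the stable manifold of $\gamma_-$ transversely
along an orbit contained in $U$.


\section{The lifted flow\label{sec:lifted}}

We follow the cycle in $\widehat U$.
Passing $\gamma_+$ lowers $z$ and passing $\gamma_-$ raises it,
and we will make the two contributions cancel.


\subsection{An oscillating orbit\label{subsec:oscillating}}

Let $D=\Phi(Q_2)$, which is a compact subset of $\{s=\frac12\}\subset\widehat U$.
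A path $c\co[0,1]\ra D$ is {\bf admissible}
if $r(c(0))=0$ and $r(c(\lambda))<0$ for all $\lambda>0$.
Admissible paths exist,
for instance $\lambda\mapsto\Phi(-\lambda\varepsilon_2,z_*)$
by Lemma \ref{lem:tangency}.

\begin{lem}
\label{lem:return}
Every admissible path has a compact subpath
that is carried onto an admissible path, up to reparametrisation,
by following the flow for a continuous time that is at least $1$.
\end{lem}

\begin{proof}
Choose $\varepsilon_3>0$ so small that $\Psi$ is defined on
\[
Q_3=\big\{r=-r_0\,,\ |s-s_+|\leq\varepsilon_3\,,\ |z|\leq\varepsilon_3\big\}\,,
\]
takes values in $\{|s-s_-|\leq\varepsilon_1\}$,
and sends the two points $(s,z)=(s_+,\pm\varepsilon_3)$
to opposite sides of $\{s=s_-\}$.
This is possible by Proposition \ref{prop:connection}.
In what follows $k$ is a large integer,
and $C_1,C_2,\varepsilon_4$ are positive constants independent of $k$.

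{\bf Step 1:}
Let $c$ be admissible.
By Lemma \ref{lem:passage}\,(1) the flow carries the points $c(\lambda)$,
for small $\lambda>0$, to a path in $\{r=-r_0\}$
along which $s\ra s_+$ and $z\ra-\infty$ as $\lambda\ra0$.
For large $k$ this path has a subpath $c_1$ in $g^{-k}Q_3$
that joins the two sides $\{z=-kT\pm\varepsilon_3\}$.
On $c_1$ we have $s\ra s_+$ uniformly as $k\ra\infty$.

{\bf Step 2:}
We apply the transition map $g^{-k}\Psi g^k$ to $c_1$.
On the image we have $|z+kT|\leq C_1$.
For large $k$ one end of the image satisfies $s\geq s_-+\varepsilon_4$
and the other one satisfies $s<s_-$.
Let $c_2$ be the half-open subpath that starts at the first end
and stops when it first reaches $\{s=s_-\}$.

{\bf Step 3:}
By Lemma \ref{lem:passage}\,(2) the flow carries $c_2$
to a path in $\{s=-\frac12,\ r<0\}$.
It starts at a height $z\leq-kT+C_2$, and $z$ tends to $+\infty$ along it.
For large $k$ it therefore has a subpath $c_3$
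that runs from $z=z_*-\varepsilon_2$ to $z=z_*+\varepsilon_2$
and stays between these heights.
The corresponding points of $c_2$ satisfy
\[
z^-(s)\geq kT+z_*-\varepsilon_2-C_1\,.
\]
As $k\ra\infty$ this forces $s\ra s_-$, and hence $r\ra0$, uniformly on $c_3$.
In particular, $c_3$ lies in $Q_2$ for large $k$.

{\bf Step 4:}
The path $c_3$ contains a point $(r,z_*)$ and a point $(r',z_{**})$,
where $r$ and $r'$ are negative and tend to $0$ as $k\ra\infty$.
By Lemma \ref{lem:tangency} the map $\Phi$ sends the first point into $\{r<0\}$,
and for large $k$ it sends the second point into $\{r>0\}$.
Follow $\Phi\circ c_3$ from the image of the first point
towards that of the second until it first reaches $\{r=0\}$.
Traversed backwards, this subpath is admissible.

The total time is continuous along the subpath
and exceeds $1$ if $k$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:oscillating}}]
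The contact form $\alpha_h$ is hypertight
by \eqref{eq:sign} and Lemma \ref{lem:hypertight}.
Starting with an admissible path we apply Lemma \ref{lem:return} repeatedly.
This yields a decreasing sequence of compact parameter intervals
such that the orbits belonging to the $j$-th interval
meet $D$ at some time not smaller than $j$.
Take a parameter in their intersection.
Its orbit in $\wM$ meets the compact set $D$ at an unbounded sequence of times.
By Theorem \ref{thm:trapped} the orbit is not trapped, so it oscillates.
By Remark \ref{rem:scaling} the construction applies to infinitely many manifolds.
\end{proof}


\subsection{A non-Hausdorff orbit space\label{subsec:nonhausdorff}}

The connection inside the leaf disappears
when the flow is pushed off the foliation.
The transverse connection survives.

\begin{proof}[{\bf Proof of Theorem \ref{thm:nonhausdorff}}]
For $0<\varepsilon<1$ we have
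\[
m_{(1-\varepsilon)h}=\varepsilon+(1-\varepsilon)m_h>0\,,
\]
so that $\tau$ is positive on the Reeb vector field of $\alpha_{(1-\varepsilon)h}$.
Hyperbolic periodic orbits and transverse intersections
of their invariant manifolds persist under $C^1$-small perturbations
of the vector field, see \cite{pdm82}.
Fix a small $\varepsilon$,
and let $\alpha$ be any contact form
sufficiently $C^2$-close to $\alpha_{(1-\varepsilon)h}$.
Then $\tau$ is positive on the Reeb vector field of $\alpha$, which gives (1).
Moreover, the Reeb flow has periodic orbits close to $\gamma_\pm$,
which we denote by the same letters,
and an orbit in $U$ that is asymptotic to $\gamma_+$ in the past
and to $\gamma_-$ in the future.

The function $x$ has positive derivative along the lifted flow.
So $\alpha$ is hypertight.
If a lifted half-orbit had a limit point,
then $x$ would be constant along the orbit of this point, which is impossible.
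This gives (2).

Let $\gamma$ be a lift of the connecting orbit to $\widehat U$,
and let $\widehat\gamma_\pm$ be the preimages of $\gamma_\pm$ in $\widehat U$.
These are two distinct orbits, both invariant under $g$.
The function $z$ decreases along $\widehat\gamma_+$
and increases along $\widehat\gamma_-$.
Therefore, $z(\gamma(t))\ra+\infty$ both for $t\ra-\infty$ and for $t\ra+\infty$.
For large $k$ choose times $t_k\ra-\infty$ and $t_k'\ra+\infty$ with
\[
z\big(\gamma(t_k)\big)=z\big(\gamma(t_k')\big)=kT\,.
\]
The points $g^{-k}\gamma(t_k)$ and $g^{-k}\gamma(t_k')$ lie on a common orbit.
They converge to a point of $\widehat\gamma_+$
and to a point of $\widehat\gamma_-$, respectively.
So the sequence of orbits $g^{-k}\gamma$
has two distinct limits in the orbit space, which gives (3).
\end{proof}


\end{document}
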